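\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hfill\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal H}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Product Formula \\ for Quantum Zeno Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We give a short, self-contained proof of the theorem of Exner
and Ichinose that the Zeno products built from a semibounded
Hamiltonian and orthogonal projections converge in
$L^2_\mathrm{loc}(\R;\HH)$. A minimum principle gives the limit of
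the self-adjoint products, and Parseval's identity carries it over to
the unitary group. The theorems of Chernoff, Trotter--Kato and Vitali
are not needed, and $\HH$ need not be separable. An example shows that
the averaging over time cannot be omitted.}
\end{quote}


\section{Introduction}

A quantum system which is tested very often for being in a given
subspace tends to stay there. This was observed for unstable
particles by Beskow and Nilsson \cite{BN}, studied mathematically by
Friedman \cite{Fr}, and named after Zeno by Misra and Sudarshan
\cite{MS}. If $H$ is the Hamiltonian and $P$ projects onto the
subspace, then $n$ equally spaced tests in a time $t$ produce the
operator $(Pe^{-itH/n}P)^n$. The motion which survives inside the
subspace is described by its limit as $n\to\infty$.

The basic existence result is due to Exner and Ichinose
\cite[Thm~2.1]{EI1}. For $H\ge0$ they proved convergence in the mean
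square over time, provided the quadratic form of $H$ is densely
defined in $\Ran P$. They also allowed the projection to vary with
$n$. Their proof works with the resolvents of the operators
$n(I-Pe^{-zH/n}P)$ and has four stages. Convergence for $z>0$ is
obtained by the method of Kato \cite{Ka}. It is extended to $\re z>0$
by Vitali's theorem. It is taken to the imaginary axis by Feldman's
Poisson-kernel argument \cite{Fe} and an energy identity. Finally it
is converted into convergence of the products by the Trotter--Kato
theorem and Chernoff's estimates \cite{Ch}. The scheme was streamlined
for Trotter-type products by Cachia \cite{Ca} and by Exner and
Neidhardt \cite{EN}. The latter version is the shortest known to us.
It keeps all four stages, and for each of them it quotes a result from
the literature.

In the present paper we pass from resolvents to products at the
start, while $z$ is still positive. There the factors are
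self-adjoint, so the spectral theorem does the work of Chernoff's
theory. The remaining stages then reduce to one observation. The
products are contractions holomorphic in $z$, and the expected limit
is isometric on $\Ran P$ when $z$ is imaginary. By Parseval's
identity, these two facts turn convergence on the positive axis into
mean-square convergence on the imaginary one. No estimate of the
oscillating products is required beyond the trivial norm bound.

The ingredients have a history. For a constant projection,
Lemma~\ref{key} below is a case of Kato's theorem \cite{Ka}. We prove
it in full by the variational method for convergence of forms, which
we take from Mosco \cite{Mo}; see also Simon \cite{Si} for monotone
forms. Holomorphy in the time variable was used in \cite{Fe,Fr,Ch},
and \cite{Ca} notes that it gives weak convergence of products on the
imaginary axis. Upgrading weak convergence by comparing norms is a
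standard device, applied to the resolvents in \cite{EI1,Ca,EN}. Our
contribution is to apply it directly to the products, through their
Taylor coefficients, which makes the rest of the machinery
unnecessary.

Convergence in $\HH$ at each fixed time was left open in \cite{EI1},
and was obtained for modified products in \cite{EINZ}. For the
original products it is asserted in \cite[Thm~1.1]{EI2}. We do not
use that assertion, and we show by an example that it does not hold
in the generality stated there.

The result is formulated in the next section. Its proof occupies
Sections~\ref{s-proof} and \ref{s-lemma}. The example, which is
independent of the proof, is given in Section~\ref{s-example}.


\section{The main result} \label{s-main}

Let $H$ be a nonnegative self-adjoint operator in a Hilbert space
$\HH$ and let $P$ be an orthogonal projection. Inner products are
antilinear in the first argument. Put
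$$
 V:=\Ran P\cap D[H^{1/2}].
$$
The closed operator $H^{1/2}P$ has the domain $V\oplus\ker P$. Hence
$$
 H_P:=(H^{1/2}P)^*(H^{1/2}P)
$$
is densely defined exactly when $V$ is dense in $\Ran P$. In that case
$H_P$ is the nonnegative self-adjoint operator associated with the
form $\|H^{1/2}Pv\|^2$. It vanishes on $\ker P$ and therefore commutes
with $P$.

\begin{theorem} \label{main}
Assume that $H_P$ is densely defined. Let $P_n$ be orthogonal
projections which converge strongly to $P$ and satisfy
\begin{equation} \label{hyp}
 P_nv\in D[H^{1/2}],\qquad \|H^{1/2}P_nv\|\to\|H^{1/2}v\|
 \qquad\text{for all } v\in V.
\end{equation}
Then for each $f\in\HH$ and $\varepsilon=\pm1$,
\begin{align}
 (P_ne^{-i\varepsilon tH/n}P_n)^nf
   &\longrightarrow e^{-i\varepsilon tH_P}Pf, \label{sym}\\
 (P_ne^{-i\varepsilon tH/n})^nf
   &\longrightarrow e^{-i\varepsilon tH_P}Pf, \label{left}\\
 (e^{-i\varepsilon tH/n}P_n)^nf
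   &\longrightarrow e^{-i\varepsilon tH_P}Pf \label{right}
\end{align}
in $L^2_\mathrm{loc}(\R;\HH)$ as $n\to\infty$.
\end{theorem}

This contains \cite[Thm~2.1]{EI1}. There $\HH$ is separable and
$P_n=P(1/n)$, where $P(\cdot)$ is a strongly continuous
projection-valued function with $P(0)=P$. It is assumed that
$D[H^{1/2}P(\tau)]\supset D[H^{1/2}P]$, and that
$\|H^{1/2}P(\tau)v\|\to\|H^{1/2}Pv\|$ as $\tau\to0$ for all
$v\in D[H^{1/2}P]$. Taking $v\in V$ gives (\ref{hyp}).

Condition (\ref{hyp}) is automatic if $P_n=P$. The theorem extends to
every semibounded $H$: adding a constant to $H$ multiplies both sides
by the same phase, and replacing $H$ by $-H$ reverses $\varepsilon$.
The pointwise statement of \cite{EI1} follows as well.

\begin{corollary} \label{cor}
If in addition $\HH$ is separable, there are a subsequence of the
integers and a null set $M\subset\R$ such that, along this
subsequence, (\ref{sym})--(\ref{right}) hold in the norm of $\HH$ for
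all $f\in\HH$ and $t\notin M$.
\end{corollary}

\noindent\emph{Proof:} Take a sequence $f_l$ dense in the unit ball.
Add up the squared errors in the three formulae for both signs and all
$f_l$, with weights $2^{-l}$. The sum tends to zero in
$L^1_\mathrm{loc}(\R)$, hence almost everywhere along a subsequence.
Since all the operators are contractions, the convergence extends to
every $f$. \QED


\section{Proof of Theorem~\ref{main}} \label{s-proof}

The substitution $t\mapsto-t$ allows us to take $\varepsilon=1$. Fix
$f\in\HH$ and define, for $\re z\ge0$,
$$
 G_n(z):=(P_ne^{-zH/n}P_n)^nf,\qquad G(z):=e^{-zH_P}Pf.
$$
By the spectral theorem these functions are bounded and continuous in
the closed half-plane and holomorphic in its interior. Moreover,
\begin{equation} \label{norms}
 \|G_n(it)\|\le\|P_nf\|,\qquad \|G(it)\|=\|Pf\|\qquad(t\in\R).
\end{equation}
We need only one further fact, which is proved in the next section.

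\begin{lemma} \label{key}
$G_n(s)\to G(s)$ in $\HH$ for every $s>0$.
\end{lemma}

\noindent(a) \emph{The symmetric product.} Let $F$ be any $\HH$-valued
function which is bounded and continuous for $\re z\ge0$ and
holomorphic for $\re z>0$. Expand it in the unit disc,
$$
 F\Big(\frac{1-w}{1+w}\Big)=\sum_{k=0}^\infty \widehat F(k)\,w^k,
 \qquad |w|<1.
$$
Apply Parseval's identity on the circle $w=re^{i\theta}$, let
$r\uparrow1$, and substitute $t=-\tan(\theta/2)$. Monotone convergence
in the sum and dominated convergence in the integral give
\begin{equation} \label{parseval}
 \|\widehat F\|^2:=\sum_{k=0}^\infty\|\widehat F(k)\|^2
 =\frac1\pi\int_\R\|F(it)\|^2\,\frac{dt}{1+t^2}.
\end{equation}
So $\widehat G_n$ and $\widehat G$ belong to $\ell^2(\HH)$, and by
(\ref{norms}) we have $\|\widehat G_n\|\le\|P_nf\|$ and
$\|\widehat G\|=\|Pf\|$.

The sequences $x_{r,h}:=(r^kh)_{k\ge0}$, with $0<r<1$ and $h\in\HH$,
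span a dense subspace of $\ell^2(\HH)$. Indeed, if $y$ is orthogonal
to all of them, then each power series $\sum_k\langle h,y(k)\rangle r^k$
vanishes on $(0,1)$, so $y=0$. With $s=(1-r)/(1+r)$, Lemma~\ref{key}
gives
$$
 \langle x_{r,h},\widehat G_n\rangle=\langle h,G_n(s)\rangle
 \longrightarrow\langle h,G(s)\rangle=\langle x_{r,h},\widehat G\rangle.
$$
Being bounded, $\widehat G_n$ therefore converges weakly to
$\widehat G$. Now (\ref{parseval}) with $F=G_n-G$ yields
$$
 \frac1\pi\int_\R\|G_n(it)-G(it)\|^2\,\frac{dt}{1+t^2}
 \le\|P_nf\|^2+\|Pf\|^2-2\,\re\langle\widehat G,\widehat G_n\rangle
 \longrightarrow0.
$$
This proves (\ref{sym}).

\medskip
\noindent(b) \emph{The non-symmetric products.} Put $U_n:=e^{-itH/n}$.
For each $t$ we have $U_n^{\pm1}\to I$ strongly. Since
$G_n(it)=(P_nU_n)^nP_nf$,
$$
 \|(P_nU_n)^nf-G_n(it)\|\le\|P_nU_n(I-P_n)f\|
 \longrightarrow\|P(I-P)f\|=0,
$$
and (\ref{left}) follows by dominated convergence. Next, as in
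\cite{EN}, we conjugate. The identity
$(U_nP_n)^n=U_n(P_nU_n)^nU_n^{-1}$ gives
\begin{align*}
 \|(U_nP_n)^nf-G(it)\|\le{}&\|(P_nU_n)^nf-G(it)\|\\
 &+\|U_n^{-1}f-f\|+\|U_nG(it)-G(it)\|.
\end{align*}
The last two terms are bounded and tend to zero for each $t$, so
(\ref{right}) follows from (\ref{left}). \QED


\section{Proof of Lemma~\ref{key}} \label{s-lemma}

Replacing $H$ by $sH$ preserves the hypotheses, so we may take $s=1$.
Put
$$
 H_n:=n(I-e^{-H/n}),\qquad K_n:=P_nH_nP_n,
$$
and introduce the nonnegative contractions
$$
 R_n:=(I+K_n)^{-1}P_n,\qquad R:=(I+H_P)^{-1}P.
$$

\noindent\emph{I. We show that $R_n\to R$ strongly.} Given $f\in\HH$,
let $u_n:=R_nf\in\Ran P_n$ and $u:=Rf\in V$. Consider the functionals
\begin{align*}
 J_n(v)&:=\|v\|^2+\|H_n^{1/2}v\|^2-2\,\re\langle v,f\rangle,\\
 J(v)&:=\|v\|^2+\|H^{1/2}v\|^2-2\,\re\langle v,f\rangle,
\end{align*}
with $J(v):=+\infty$ for $v\notin D[H^{1/2}]$. Each $J_n$ is weakly
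lower semicontinuous. Since
$n(1-e^{-\lambda/n})=\int_0^\lambda e^{-x/n}dx$ increases to $\lambda$,
we have $J_n(v)\uparrow J(v)$ for every $v\in\HH$. Completing the
square by means of the equations $(I+K_n)u_n=P_nf$ and $(I+H_P)u=Pf$,
we get
\begin{align}
 J_n(v)-J_n(u_n)&\ge\|v-u_n\|^2 &&(v\in\Ran P_n), \label{min-n}\\
 J(v)-J(u)&\ge0 &&(v\in\Ran P). \label{min}
\end{align}
Take $v=P_nu$ in (\ref{min-n}) and use $J_n\le J$. This gives
\begin{equation} \label{gap}
 \|P_nu-u_n\|^2\le J(P_nu)-J_n(u_n),
\end{equation}
and $J(P_nu)\to J(u)$ by (\ref{hyp}).

Let $L:=\liminf J_n(u_n)$. As $\|u_n\|\le\|f\|$, there is a
subsequence along which $J_n(u_n)\to L$ and $u_n$ converges weakly to
some $y$. From $u_n=P_nu_n$ and the strong convergence of $P_n$ we get
$y=Py$. For each fixed $m$, along this subsequence,
$$
 L\ge\liminf J_m(u_n)\ge J_m(y).
$$
Letting $m\to\infty$ and using (\ref{min}), we find
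$L\ge J(y)\ge J(u)$. Hence (\ref{gap}) gives $P_nu-u_n\to0$, that is,
$u_n\to u$.

\medskip
\noindent\emph{II. We pass to the products.} The function
$g(r):=e^{1-1/r}$, with $g(0):=0$, is continuous on $[0,1]$. By step~I
we have $p(R_n)\to p(R)$ strongly for every polynomial $p$. By the
Weierstrass theorem, therefore,
$$
 e^{-K_n}P_n=g(R_n)\longrightarrow g(R)=e^{-H_P}P
 \qquad\text{strongly}.
$$
Finally, $P_ne^{-H/n}P_n=(I-K_n/n)P_n$ and $0\le K_n\le n$, so
$$
 \big\|(P_ne^{-H/n}P_n)^n-e^{-K_n}P_n\big\|
 \le\sup_{0\le x\le n}\big|(1-x/n)^n-e^{-x}\big|\longrightarrow0.
$$
The supremum tends to zero because the difference is at most $e^{-x}$
and tends to zero uniformly on bounded intervals. This proves the
lemma and completes the proof of Theorem~\ref{main}. \QED

\begin{remark}
{\rm Condition (\ref{hyp}) served only to give
$\limsup J_n(P_nu)\le J(u)$. It can thus be replaced by
$$
 \limsup_{n\to\infty}\;n\langle P_nv,(I-e^{-sH/n})P_nv\rangle
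 \le s\|H^{1/2}v\|^2\qquad(v\in V,\ s>0).
$$
This also covers the weaker hypothesis mentioned in a footnote of
\cite{EI1}.}
\end{remark}


\section{An example} \label{s-example}

We conclude by showing that the averaging over time is needed even
for a constant projection. The mechanism is a resonance: the operator
$e^{-iH/n}$ does not distinguish the large energy $2\pi n-\lambda$
from the negative energy $-\lambda$.

Let $\HH$ have the orthonormal basis $\chi,\phi_1,\psi_1,\phi_2,\psi_2,\dots$,
and put
$$
 \lambda_k:=2^{4^k},\qquad n_k:=\lambda_k^3,\qquad
 \mu_k:=2\pi n_k-\lambda_k.
$$
Define $H\ge0$ by $H\chi=0$, $H\phi_k=\lambda_k\phi_k$ and
$H\psi_k=\mu_k\psi_k$. Let $P$ project onto the closed span of the
vectors
$$
 f:=\chi+\sum_{k=1}^\infty
   \Big(\frac{\phi_k}{\lambda_k}-\frac{\psi_k}{\mu_k}\Big)
 \qquad\text{and}\qquad e_k:=\phi_k+\psi_k\quad(k\ge1).
$$

\begin{proposition} \label{counter}
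The operator $H_P$ is densely defined, but the sequence
$(Pe^{-iH/n}P)^nf$ does not converge in the norm of $\HH$.
\end{proposition}

\noindent\emph{Proof:} Put $a_k:=\lambda_k^{-1}+\mu_k^{-1}$ and
$d_k:=\phi_k-\psi_k$. We have $\|H^{1/2}f\|^2=\sum_ka_k<1/4$. Thus $f$
and all $e_k$ lie in $V$, which proves the first claim. For a finite
combination $x=cf+\sum_lc_le_l$ we have
$|\langle x,d_k\rangle|=|c|a_k$ and $|c|=|\langle\chi,x\rangle|\le\|x\|$.
Hence $\|Pd_k\|\le a_k$.

Let $n=n_j$, $U=e^{-iH/n}$ and $\theta=\lambda_j/n=\lambda_j^{-2}$.
All limits below refer to $j\to\infty$. On $\Ran P$ consider the
contraction $Z:=PUP$ and the operator $S:=n(I-Z)$. Since
$\mu_j/n=2\pi-\theta$, we have
$U^*e_j=(\cos\theta)e_j+i(\sin\theta)d_j$, and so
\begin{equation} \label{ex1}
 \|S^*e_j\|\le\sqrt2\,n(1-\cos\theta)+n a_j\sin\theta=1+o(1).
\end{equation}
The function $h(x):=(1-e^{-ix})/x$ satisfies $|h(x)-i|\le x/2$ and
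$|h(x)|\le2/x$ for $x>0$. We claim that
$$
 n(I-U)f=\sum_k\big[h(\lambda_k/n)\phi_k-h(\mu_k/n)\psi_k\big]
 =i\sum_{k<j}d_k+i\phi_j+o(1).
$$
Indeed, the terms with $k<j$ contribute an error of at most
$\pi\sum_{k<j}n_k/n_j\to0$. Those with $k>j$ contribute at most
$2n_j\sum_{k>j}a_k=O(\lambda_j^{-1})$. For $k=j$ we have
$h(\theta)\to i$ and $h(2\pi-\theta)\to0$. It follows that
\begin{equation} \label{ex2}
 \langle e_j,Sf\rangle\to i,\qquad
 \|Sf\|\le\sum_ka_k+1+o(1)\le\frac54+o(1).
\end{equation}
Using $I-Z^k=n^{-1}\sum_{l=0}^{k-1}Z^lS$ twice, we obtain
$$
 Z^n=I-S+\frac1{n^2}\sum_{0\le l<k<n}SZ^lS.
$$
The sum has fewer than $n^2/2$ terms, and $\langle e_j,f\rangle\to0$.
Hence (\ref{ex1}) and (\ref{ex2}) give
$$
 |\langle e_j,Z^nf\rangle|\ge|\langle e_j,Sf\rangle|
 -|\langle e_j,f\rangle|-\tfrac12\|S^*e_j\|\,\|Sf\|\ge\tfrac38-o(1).
$$
The vectors $e_j$ are bounded and tend weakly to zero, so
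$(Pe^{-iH/n_j}P)^{n_j}f$ has no limit in norm. \QED

\medskip
Thus, under the hypotheses of Theorem~\ref{main}, the formula
(\ref{sym}) can fail in the norm of $\HH$ at an individual time.


\end{document}
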